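# ST as a product, one literal at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomet and Égré proved that ST is the relational product of K₃ and LP. We give a short proof that needs no normal-form theorem and no proof calculus. If an inference is ST-valid, each valuation verifying its premises is separated from each valuation falsifying its conclusions by a single literal. A max–min of these literals is the required connecting formula. The same construction yields Milne's refinement of Craig interpolation. We also prove the companion theorem for TS.

## 1. The theorems

Formulas are built from denumerably many variables and the constants ⊤, ⊥, λ using ¬, ∧, ∨. A *valuation* gives each variable a value in {0, ½, 1}. The constants ⊤, ⊥, λ have values 1, 0, ½, and ¬, ∧, ∨ are computed by 1 − x, min, max. A *literal* is a variable or a negated variable. The empty conjunction is ⊤ and the empty disjunction is ⊥.

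Throughout, Γ and Δ are finite, possibly empty, sets of formulas. We write $\Gamma\models_L\Delta$ if no valuation is an *L-counterexample*, as defined in this table.

| L | Every member of Γ has value | Every member of Δ has value |
|---|---|---|
| K₃ | 1 | ≠ 1 |
| LP | ≠ 0 | 0 |
| ST | 1 | 0 |
| TS | ≠ 0 | ≠ 1 |

The main theorem of Blomet and Égré [1] and its companion are as follows.

**Theorem 1 (product).** $\Gamma\models_{ST}\Delta$ if and only if some formula φ satisfies both $\Gamma\models_{K_3}\varphi$ and $\varphi\models_{LP}\Delta$.

**Theorem 2 (sum).** $\Gamma\models_{TS}\Delta$ if and only if every formula φ satisfies $\Gamma\models_{LP}\varphi$ or $\varphi\models_{K_3}\Delta$.

## 2. Previous work and what is new

The substantial step is to find the *connecting formula* φ in Theorem 1.

- Milne [2] found one for classically valid, constant-free inferences with one satisfiable premise and one non-tautologous conclusion. His formula is a disjunctive normal form in the shared variables.
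- Přenosil [3] obtained interpolation results of this kind through sequent calculi for extensions of Belnap–Dunn logic.
- Blomet and Égré [1] proved the full statement above. They construct a K₃ disjunctive normal form of ⋀Γ, prove it K₃-equivalent to ⋀Γ, and then show that it LP-entails Δ using "partial sharpenings" of valuations.

The proof in [1] is the simplest proof of the full statement that I know of. I could not search the literature, so my comparison is limited to [1] and the work I remember.

**What is new** is the proof of Theorem 1. It replaces the task of *describing* the models of Γ with the easier task of *separating two valuations*, for which one literal suffices. It also gives a λ-free connecting formula in the shared variables (Corollary 3), which the construction in [1] does not.

The general ingredients are standard. Persistence, proved below, is Kleene's regularity property [4], and [1] uses it too. Combining two-point separators by a max–min is the device behind the lattice Stone–Weierstrass theorem [5]. Choosing a distinguishing literal for each true/false pair of inputs is the viewpoint of Karchmer and Wigderson [6], which has a three-valued version in [7]. No result from these sources is assumed.

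## 3. The proofs

Regard a valuation as a **partial function from the variables to {0, 1}**, undefined where its value is ½.

**Persistence.** *If a formula has value 0 or 1 under a valuation, it has that same value under every extension of the valuation.*

This follows by induction on the formula. Variables, constants and negations are immediate. A conjunction is 1 exactly when both conjuncts are 1, and 0 exactly when some conjunct is 0. Both conditions persist by the induction hypothesis. Disjunction is dual.

### Proof of Theorem 1

If φ exists, an ST-counterexample would give it value 1, since $\Gamma\models_{K_3}\varphi$, and also value 0, since $\varphi\models_{LP}\Delta$. So there is no such counterexample.

Conversely, suppose $\Gamma\models_{ST}\Delta$. We use only variables occurring in Γ ∪ Δ, so we may restrict all valuations to these variables. This leaves finitely many valuations. Put

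$$U=\{u: u(\gamma)=1\text{ for all }\gamma\in\Gamma\},\qquad W=\{w: w(\delta)=0\text{ for all }\delta\in\Delta\}.$$

Any $u\in U$ and $w\in W$ give opposite Boolean values to some variable. Otherwise $u\cup w$ would be a partial function extending both, and hence an ST-counterexample by persistence. So there is a literal $\ell_{uw}$ that is 1 under $u$ and 0 under $w$. Set

$$\varphi=\bigvee_{u\in U}\ \bigwedge_{w\in W}\ell_{uw}.$$

Under any $u\in U$, the disjunct indexed by $u$ is 1, so φ is 1. Thus $\Gamma\models_{K_3}\varphi$.

Under any $w\in W$, every disjunct has a conjunct that is 0, so φ is 0. Thus $\varphi\models_{LP}\Delta$. ∎

The argument applies as written when any of Γ, Δ, U, W is empty, and when λ occurs.

### Proof of Theorem 2

This is essentially the argument of [1], with persistence replacing its two auxiliary lemmas. We show that each side fails exactly when the other does.

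Suppose there is a TS-counterexample, and let $p$ be a variable not occurring in Γ ∪ Δ. Resetting $p$ to 0 refutes $\Gamma\models_{LP}p$. Resetting it to 1 refutes $p\models_{K_3}\Delta$.

Conversely, suppose that for some φ, a valuation $u$ refutes $\Gamma\models_{LP}\varphi$ and a valuation $w$ refutes $\varphi\models_{K_3}\Delta$. Both extend the empty partial function $e$, which gives every variable the value ½. By persistence, $e$ gives no member of Γ value 0, since $u$ does not. Likewise it gives no member of Δ value 1, since $w$ does not. So $e$ is a TS-counterexample. ∎

## 4. Interpolation from the same construction

**Corollary 3.** *The connecting formula in Theorem 1 can be chosen λ-free, with every variable in it occurring in both Γ and Δ. If U and W are nonempty, it can also be chosen without ⊤ and ⊥.*

*Proof.* Before choosing $\ell_{uw}$, restrict the partial function $u$ to the variables of Γ, and $w$ to the variables of Δ. The restrictions still belong to U and W, so they give opposite Boolean values to some variable. That variable is in both domains, so it is shared. Use it for $\ell_{uw}$. Constants enter φ only through an empty conjunction or disjunction. ∎

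Milne's theorem follows. Let α and β be constant-free, with α classically satisfiable, β not a tautology, and α classically entailing β. Then $\alpha\models_{ST}\beta$, because any total extension of an ST-counterexample would be a classical counterexample. Both U and W are nonempty. Corollary 3 therefore gives a constant-free φ in the shared variables with $\alpha\models_{K_3}\varphi$ and $\varphi\models_{LP}\beta$.

## 5. Why the proof is simpler

Both proofs of Theorem 1 use persistence to extend a valuation to a forbidden ST-counterexample. They differ in the work needed around that step.

| Step in [1] | Here |
|---|---|
| Define sharpening relative to a set of atoms, and prove two corollaries about changing the set | Ordinary extension of partial functions |
| Construct a normal form of ⋀Γ and check that its conjunctions are well defined | Choose one literal for each pair |
| Prove, in two lemmas, that the normal form is K₃-equivalent to ⋀Γ | Not needed |
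| Treat empty Γ and unsatisfiable Γ separately | No separate cases |
| Split on whether the normal form has value ½ or 1, and modify the valuation in the first case | One union, $u\cup w$ |

The normal-form equivalence is not being used implicitly, since it can fail for our formula. For $p\wedge q\Rightarrow p\vee r$, the choice in Corollary 3 makes every $\ell_{uw}$ equal to $p$. After deleting repetitions, φ is $p$, which is equivalent to neither side.

Finally, consider the running example of [1]:

$$p\vee(q\wedge\neg q)\ \Rightarrow\ p\wedge(q\vee\neg q).$$

Here U consists of the valuations with $p=1$, and W of those with $p=0$. We may again take every $\ell_{uw}$ to be $p$, obtaining the connecting formula $p$. The construction in [1] gives $(p\wedge q)\vee(p\wedge\neg q)\vee p$.

## References

Bibliographic details other than those of [1] are from memory.

1. Q. Blomet and P. Égré, *ST and TS as Product and Sum*, arXiv, January 2024.
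2. P. Milne, A non-classical refinement of the interpolation property for classical propositional logic, *Logique et Analyse* 59 (2016).
3. A. Přenosil, Cut elimination, identity elimination, and interpolation in super-Belnap logics, *Studia Logica* 105 (2017).
4. S. C. Kleene, *Introduction to Metamathematics*, 1952, §64.
5. M. H. Stone, The generalized Weierstrass approximation theorem, *Mathematics Magazine* 21 (1948).
6. M. Karchmer and A. Wigderson, Monotone circuits for connectivity require super-logarithmic depth, *SIAM Journal on Discrete Mathematics* 3 (1990).
7. C. Ikenmeyer, B. Komarath and N. Saurabh, Karchmer–Wigderson games for hazard-free computation, *ITCS* 2023.
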